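\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz-cd}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\scrG}{\mathscr{G}}
\newcommand{\Mspl}{\mathrm{M}^{\mathrm{spl}}}
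\newcommand{\Mnaive}{\mathrm{M}^{\mathrm{naive}}}
\newcommand{\Aspl}{\calA^{\mathrm{spl}}_{\bK}}
\newcommand{\Anaive}{\calA^{\mathrm{naive}}_{\bK}}
\newcommand{\tAspl}{\widetilde{\calA}^{\mathrm{spl}}_{\bK}}
\newcommand{\tAnaive}{\widetilde{\calA}^{\mathrm{naive}}_{\bK}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ini}{\operatorname{in}}

\begin{document}

\title{On the local structure of spin splitting models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider unitary Shimura varieties of signature $(n-s,s)$, with $n$ even, at an odd ramified prime where the level is the stabilizer of a $\pi$-modular lattice. Bijakowski, Zachos and Zhao proved that their spin splitting models are flat, normal and Cohen-Macaulay with reduced special fiber. We give a short and elementary proof of this theorem. One chart, valid at every point and for every $s$, leads to the equation $WT=2\pi$ in two alternating matrices. One Gr\"obner degeneration, governed by a distributive lattice, then gives all four properties.
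\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Our aim is to simplify the proof that the spin splitting models of ramified unitary Shimura varieties are flat and have mild singularities. At a ramified prime the moduli spaces of Rapoport-Zink \cite{RZ} need not be flat \cite{P}. The splitting models of Pappas-Rapoport \cite{PR2} refine them by choosing a subbundle of the Hodge filtration. At $\pi$-modular level one must also impose a parity condition, the spin condition, as was found by Zachos-Zhao \cite{ZZ}. Bijakowski-Zachos-Zhao \cite{BZZ} showed that this suffices in every signature, and it is their theorem that we reprove.

\subsection{}\label{setup}
We fix the following data. Let $K$ be an imaginary quadratic field and let $G$ be the group of unitary similitudes of a hermitian space over $K$ of dimension $n=2m\geq 4$ and signature $(r,s)$, with $s\leq r$. Let $(G,X)$ be the associated Shimura datum and $E$ its reflex field. Let $p$ be an odd prime ramified in $K$. Put $F=K\otimes\QQ_p$ and choose a uniformizer $\pi$ with $\bar\pi=-\pi$. We assume that the hermitian space $(V,\phi)$ over $F$ has a basis with $\phi(e_i,e_{n+1-j})=\delta_{ij}$, and we set
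\[
\Lambda_m=\mathrm{span}_{O_F}\{\pi^{-1}e_1,\dots,\pi^{-1}e_m,e_{m+1},\dots,e_n\}.
\]
The stabilizer $P_{\{m\}}\subset G(\QQ_p)$ of $\Lambda_m$ is parahoric; let $\scrG$ be its smooth group scheme over $\ZZ_p$. Put $\bK=K^pP_{\{m\}}$, where $K^p\subset G(\mathbb A_f^p)$ is a sufficiently small compact open subgroup. The spin splitting model $\Aspl$ is the moduli scheme over $O_F$ recalled in \S\ref{diagrams}.

The earlier results depend on the level. A) At self-dual level, splitting models were studied by Kr\"amer \cite{Kr} for $s=1$ and by Bijakowski-Hernandez \cite{BH} for all $s$. For the wedge local model at this level, Luo \cite{Luo} recently proved flatness when $r>s$ and $p\geq 2s-1$. B) At $\pi$-modular level, $\Aspl$ is smooth for $s=1$ and semi-stable for $s=2,3$ by \cite{ZZ}. For general $s$, the only proof we know of the next theorem is the original one.

\subsection{}
We prove the following statement, which is \cite[Theorem 1.1]{BZZ}.

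\begin{Theorem}\label{main}
For every signature $(n-s,s)$ and every $K^p$ as above, the scheme $\Aspl$ is flat over $O_F$ with generic fiber $\mathrm{Sh}_{\bK}(G,X)\otimes_EF$. It fits into a diagram
\[
\begin{tikzcd}
&\tAspl\arrow[dl,"\pi_{\bK}"']\arrow[dr,"q_{\bK}"]&\\
\Aspl&&\Mspl
\end{tikzcd}
\]
where $\Mspl$ is the splitting model of Definition \ref{defspl}, and:
\begin{itemize}
\item[a)] $\pi_{\bK}$ is a $\scrG$-torsor;
\item[b)] $q_{\bK}$ is smooth and $\scrG$-equivariant;
\item[c)] $\Aspl$ is normal and Cohen-Macaulay, and has reduced special fiber.
\end{itemize}
\end{Theorem}

Both proofs pass through the rings
\begin{equation}\label{RN}
R_N=O_F[T,W]/(WT-2\pi I_N),
\end{equation}
where $T$ and $W$ are generic alternating matrices of even size $N$. In \cite{BZZ} the special fiber is first stratified and the closure relations are determined. The local rings along the closed stratum are then computed, separately for even and odd $s$. Reducedness is proved by an induction on $N$ modelled on \cite{Ko}, which uses a tableau basis of Baetica \cite{Ba}. Flatness needs in addition a lifting of points to the generic fiber. The Cohen-Macaulay property rests on two further theorems: the ideal of submaximal Pfaffians is of linear type \cite{Ba}, and its Rees algebra is Cohen-Macaulay \cite{Ba2}.

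Our proof uses none of these results, and has two steps.
\begin{enumerate}
\item A point of $\Mspl$ is a subspace $U$ of a symplectic space together with a suitable Lagrangian in $U\oplus U^*$. Writing this Lagrangian as a graph produces a ring $R_N$ at \emph{every} point (\S\ref{charts}). No stratification and no case distinction is needed.
\item The Pfaffians of $T$ and of $W$ together are indexed by one distributive lattice, with its two extreme elements removed. Their products along chains form an $O_F$-basis of $R_N$, which gives flatness. The relations which prove this also degenerate $R_N/\pi R_N$ to a Stanley-Reisner ring, which gives the other properties (\S\ref{algebra}).
\end{enumerate}
We quote the Rapoport-Zink model with its local model diagram, as does \cite{BZZ}, and two textbook facts stated in \S\ref{mainresult}. The Pfaffian relations and the basis are proved in full.

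The method of the second step is that of Hodge algebras \cite{DEP}. It was applied to varieties of complexes in \cite{DS}, \cite{St}, and to the symmetric analogue of \eqref{RN} by Chai-Norman \cite{CN}. A basis of standard pairs of tableaux for the equation $WT=0$ is due to Baetica \cite{Ba}, and we claim no novelty for the existence of such a basis. What we add is a short derivation over $O_F$, in a form which yields the whole theorem at once. Lemma \ref{one}, which concerns a single matrix, is due to De Concini-Procesi \cite{DP}. The inclusion-exclusion in Lemma \ref{mixed} is modelled on the straightening of symplectic tableaux \cite{DC}.

\section{Integral models and splitting models}

\subsection{Local models}
For the local statements, $F/F_0$ may be any ramified quadratic extension of complete discretely valued fields with residue field $k$ of characteristic $\neq2$. We take $\pi$, $(V,\phi)$ and $\Lambda_m$ as in \S\ref{setup}. Put
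\[
\Lambda=\Lambda_m\otimes_{O_{F_0}}O_F,
\]
a free module of rank $2n$ over the second factor. We write $t$ for the operator $\pi\otimes1$ and $\pi$ for the scalar $1\otimes\pi$, so that $t^2=\pi^2$. The symmetric form $(x,y)=\frac12\mathrm{Tr}_{F/F_0}\phi(x,y)$ is perfect on $\Lambda$, and $(tx,y)=-(x,ty)$. By a subbundle we mean a locally direct summand. A \emph{Lagrangian} is a subbundle equal to its own orthogonal.

The naive local model $\Mnaive$, taken over $O_F$, assigns to an $O_F$-scheme $S$ the set of $t$-stable Lagrangians $\calF\subset\Lambda_S$ on which $t$ has characteristic polynomial $(z+\pi)^r(z-\pi)^s$.

\begin{Definition}\label{defspl}
The splitting model $\Mspl$ assigns to $S$ the set of pairs $(\calF,\calG)$, where $\calF\subset\Lambda_S$ is a Lagrangian and $\calG\subset\calF$ is a subbundle of rank $s$, such that:
\begin{enumerate}
\item (splitting condition) $(t-\pi)\calG=0$ and $(t+\pi)\calF\subset\calG$;
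\item (spin condition) at each point of $S$, the rank of $t+\pi$ on $\calF$ is congruent to $s$ modulo $2$.
\end{enumerate}
\end{Definition}

The parity in (2) is locally constant, as the proof of Proposition \ref{chart} will show. So (2) is an open and closed condition, and $\Mspl$ is a projective $O_F$-scheme. For the equivalent formulation of (2) in terms of $\wedge^n\calF$, see \cite[Remark 9.9]{RSZ}. Condition (1) gives $t$ the required characteristic polynomial on $\calF$. Hence forgetting $\calG$ defines a $\scrG$-equivariant morphism $\Mspl\to\Mnaive$.

\begin{Theorem}\label{local}
The scheme $\Mspl$ is $O_F$-flat, normal and Cohen-Macaulay, and has reduced special fiber.
\end{Theorem}

The proof occupies \S\ref{charts} and \S\ref{algebra}. We will use freely that each of these four properties ascends along smooth morphisms and descends along smooth surjections.

\subsection{Local model diagrams}\label{diagrams}
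Let $F_0=\QQ_p$. Let $\Anaive$ be the base change to $O_F$ of the moduli scheme of quadruples $(A,\iota,\bar\lambda,\bar\eta)$ attached in \cite[Definition 6.9]{RZ} to the lattice chain $\{\pi^j\Lambda_m\}_{j\in\ZZ}$. Let $\calH$ be the de Rham bundle corresponding to $\Lambda_m$, with its Hodge filtration $\Fil\subset\calH$. We recall the following from \cite{RZ}, \cite[\S\S2--3]{P} and \cite[\S1]{PR}. The generic fiber of $\Anaive$ is $\mathrm{Sh}_{\bK}(G,X)\otimes_EF$. The trivializations $\gamma:\calH\xrightarrow{\sim}\Lambda_S$ which carry $\iota(\pi)$ to $t$ and respect the forms up to a unit form a $\scrG$-torsor $\tAnaive\to\Anaive$. The morphism $\tAnaive\to\Mnaive$ given by $\gamma(\Fil)$ is smooth and $\scrG$-equivariant.

The scheme $\Aspl$ classifies points of $\Anaive$ together with a subbundle $\calG\subset\Fil$ of rank $s$, subject to conditions (1) and (2) of Definition \ref{defspl} with $(\Fil,\iota(\pi))$ in place of $(\calF,t)$.

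\begin{proof}[Proof of Theorem \ref{main}, given Theorem \ref{local}]
A trivialization $\gamma$ matches the two sets of conditions. Therefore
\[
\tAspl:=\Aspl\times_{\Anaive}\tAnaive\;\cong\;\tAnaive\times_{\Mnaive}\Mspl,
\]
and a) and b) follow by base change. Flatness and c) then follow from Theorem \ref{local}. Over $F$, the bundle $\Fil$ is the sum of the eigenbundles of $\iota(\pi)$ for $\pi$ and $-\pi$, of ranks $s$ and $r$. The first of these is the only possible $\calG$, and it satisfies (1) and (2). So $\Aspl$ and $\Anaive$ have the same generic fiber.
\end{proof}

\section{Local equations of \texorpdfstring{$\Mspl$}{the splitting model}}\label{charts}

\subsection{The moduli problem in coordinates}
Let $L\subset\Lambda$ be spanned, over the scalars, by the $n$ vectors listed in the definition of $\Lambda_m$. Then $\Lambda=L\oplus(t-\pi)L$. The first summand is isotropic, because $\phi$ takes only the values $0,\pm\pi^{-1}$ on these vectors. The second is isotropic because $(t+\pi)(t-\pi)=0$. So the form identifies $(t-\pi)L$ with the dual $L^*$, and $\Lambda=L\oplus L^*$ is hyperbolic. The isomorphism $\omega=t-\pi:L\to L^*$ is alternating, since $(tu,u)=0$. For $u\in L$ and $\lambda\in L^*$ we have
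\begin{equation}\label{tpi}
(t+\pi)(u+\lambda)=2\pi u+\omega u,\qquad (t-\pi)(u+\lambda)=\omega u-2\pi\lambda .
\end{equation}

\begin{Lemma}\label{UE}
The $S$-points of $\Mspl$ correspond to the pairs $(U,\calE)$, where $U\subset L_S$ is a subbundle of rank $s$ and $\calE\subset U\oplus U^*$ is a Lagrangian, such that
\begin{itemize}
\item[(i)] $2\pi u+(\omega u)|_U\in\calE$ for every local section $u$ of $U$;
\item[(ii)] $\calE\cap U^*$ has even dimension at each point of $S$.
\end{itemize}
\end{Lemma}

\begin{proof}
By \eqref{tpi}, $t+\pi$ is a split injection on $L_S$ whose image is the kernel of $t-\pi$. So the subbundles $\calG$ killed by $t-\pi$ are the $(t+\pi)U$ for subbundles $U\subset L_S$. The condition $(t+\pi)\calF\subset\calG$ now reads $\calF\subset U\oplus L_S^*$. The orthogonal of $U\oplus L^*_S$ is the annihilator of $U$ in $L_S^*$, and the quotient by it is $U\oplus U^*$. Hence such Lagrangians $\calF$ are the preimages of the Lagrangians $\calE\subset U\oplus U^*$. The inclusion $\calG\subset\calF$ becomes (i). At a point, the rank of $t+\pi$ on $\calF$ is the rank of the projection $\calE\to U$, which is $s-\dim(\calE\cap U^*)$. So the spin condition becomes (ii).
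\end{proof}

\subsection{Affine charts}

\begin{Proposition}\label{chart}
There are a $\mathrm{GL}_s$-torsor $\widetilde{\mathrm M}\to\Mspl$ and a smooth morphism $\widetilde{\mathrm M}\to\calZ$, where $\calZ$ has an open cover by affine spaces over the rings $R_N$, for even $N\leq s$. Here $R_0=O_F$.
\end{Proposition}

\begin{proof}
Let $\widetilde{\mathrm M}$ be the torsor of bases of $U$. A subbundle with a basis is an $n\times s$ matrix $M$ of rank $s$ at each point. The morphism $M\mapsto Q=M^\top\omega M$, from such matrices to alternating $s\times s$ matrices, is smooth. Indeed, its differential $\dot M\mapsto M^\top\omega\dot M-(M^\top\omega\dot M)^\top$ is surjective, because $M^\top\omega$ has rank $s$.

Let $\calZ$ classify the pairs $(Q,\calE)$, where $Q$ is alternating and $\calE\subset\calO_S^s\oplus(\calO_S^s)^*$ is a Lagrangian which satisfies (ii) and contains the columns of $\binom{2\pi I_s}{Q}$. By Lemma \ref{UE}, the morphism $\widetilde{\mathrm M}\to\calZ$ is a base change of $M\mapsto Q$. So it is smooth.

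Fix a point of $\calZ$. Let $P$ be the projection of $\calE$ to the first summand at this point, and put $N=s-\dim P$. Split the coordinates $u=(u_1,u_2)$ and $\lambda=(\lambda_1,\lambda_2)$ of the two summands into blocks of sizes $N$ and $s-N$. After permuting the basis, $u_2$ is a system of coordinates on $P$. The intersection of $\calE$ with the second summand is the annihilator of $P$, and $\lambda_1$ is a system of coordinates on it. So our point lies in the open set where $(\lambda_1,u_2)$ is a system of coordinates on $\calE$. The Lagrangians with this property are the graphs
\[
u_1=W\lambda_1+Bu_2,\qquad \lambda_2=-B^\top\lambda_1+Cu_2,
\]
with $W,C$ alternating and $B$ arbitrary. At any point, such a graph meets the second summand in a copy of $\ker W$, whose dimension is congruent to $N$ modulo $2$. Thus (ii) says just that $N$ is even, throughout the chart.

Write $Q=\left(\begin{smallmatrix}T&-Q_1^\top\\ Q_1&Q_2\end{smallmatrix}\right)$. The graph contains the columns of $\binom{2\pi I_s}{Q}$ if and only if
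\[
WT=2\pi I_N,\qquad Q_1=-B^\top T,\qquad WQ_1^\top=2\pi B,\qquad Q_2=B^\top Q_1^\top+2\pi C.
\]
The second equation says $Q_1^\top=TB$, so the third follows from the first two. The fourth sets $Q_2$ equal to the alternating matrix $B^\top TB+2\pi C$. Hence our open set is $\Spec R_N[B,C]$.
\end{proof}

\begin{Remark}
Although we do not need them, the components of $\Mspl\otimes k$ can be read off from Lemma \ref{UE}. Over a field, $\calE$ is determined by its projection $P\subset U$ and an arbitrary alternating form on $P$. When $\pi=0$, condition (i) says that $U\subset P^\perp$ with respect to $\omega$. So the locus $\dim P=h$ is fibered over the Grassmannian of isotropic $h$-planes in $L$, with fiber $\mathbb A^{h(h-1)/2}\times\mathrm{Gr}(s-h,n-2h)$. It is irreducible of dimension $h(n-h)+(s-h)(r-h)=rs$. Hence there is one component for each $0\leq h\leq s$ with $h\equiv s\bmod 2$, in agreement with \cite[Corollary 4.4]{BZZ}.
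\end{Remark}

\section{Flatness, reducedness and Cohen-Macaulayness of \texorpdfstring{$\Mspl$}{the splitting model}}\label{algebra}

It remains to treat $R=R_N$ for even $N\geq2$. We first describe a basis of $R$ and deduce Theorem \ref{local}. The calculations behind the basis come afterwards. We also use the ring $R'=O_F[T,W]/(WT)$. Both $R$ and $R'$ reduce modulo $\pi$ to $\overline R=k[T,W]/(WT)$.

\subsection{The main result}\label{mainresult}
Put $[j]=\{1,\dots,j\}$, and let $\calP$ be the set of subsets of $[N]$ of even cardinality. For $I\in\calP$, let $x_I$ and $y_I$ be the Pfaffians of the principal submatrices of $T$ and $W$ indexed by $I$, with $x_\emptyset=y_\emptyset=1$. Order $\calP$ by
\[
I\leq J\iff |I\cap[j]|\leq|J\cap[j]|\ \text{ for all }j.
\]
The functions $j\mapsto|I\cap[j]|$ on $\{0,\dots,N\}$ are those which start at $0$, grow by $0$ or $1$ at each step, and end at an even value. This class is closed under maximum and minimum, so $\calP$ is a distributive lattice. The complement $I\mapsto I^c$ reverses the order.

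The product $\Pi=\calP\times\{0<1\}$ is again a distributive lattice. For each nonempty $I\in\calP$, attach a variable $X_I$ to $(I,0)$ and a variable $Y_I$ to $(I^c,1)$. This uses every element of $\Pi$ except the least and the greatest. Call a monomial \emph{standard} if its variables form a chain in $\Pi$. Thus a monomial is nonstandard exactly when it is divisible by one of
\begin{equation}\label{bad}
X_IX_J,\ \ Y_IY_J\quad(I,J\text{ incomparable}),\qquad\quad X_IY_J\quad(I\not\leq J^c).
\end{equation}
We evaluate monomials in $R$, $R'$ and $\overline R$ by $X_I\mapsto x_I$ and $Y_I\mapsto y_I$.

For any $I\subset[N]$ put $\rho(I)=\sum_{i\in I}(N^2-i)$. Note that $|I|>|J|$ implies $\rho(I)>\rho(J)$. Give $X_I$ and $Y_I$ the weight $\rho(I)>0$, list the variables by nondecreasing weight, and use the weighted reverse lexicographic order. All we need about this monomial order is that $\mu<\mu'$ in the following two cases:
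\begin{itemize}
\item $\mu$ has smaller weight than $\mu'$;
\item the weights are equal, and some variable of $\mu$ is heavier than every variable of $\mu'$.
\end{itemize}

\begin{Proposition}\label{basis}
a) In $R'$, every nonstandard monomial is an $O_F$-linear combination of smaller monomials.

b) The standard monomials form an $O_F$-basis of $R$.
\end{Proposition}

We combine this with two textbook facts, valid over any field $k$.
\begin{itemize}
\item[(F1)] For a finite distributive lattice $\Pi$, the Stanley-Reisner ring
\[
k[\Pi]=k[z_\alpha:\alpha\in\Pi]/(z_\alpha z_\beta:\alpha,\beta\text{ incomparable})
\]
is Cohen-Macaulay \cite[\S5.1]{BrH}.
\item[(F2)] Let $\mathfrak a$ be a homogeneous ideal in a positively graded polynomial ring over $k$, and fix a monomial order. If the quotient by the initial ideal $\ini(\mathfrak a)$ is reduced, respectively Cohen-Macaulay, then so is the quotient by $\mathfrak a$ \cite[Chapter 1]{BCRV}.
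\end{itemize}

\begin{proof}[Proof of Theorem \ref{local}, given Proposition \ref{basis}]
By Proposition \ref{chart} it suffices to prove the four properties for $R$. By b), $R$ is free over $O_F$, hence flat.

Let $\mathfrak a$ be the kernel of the surjection $k[X_I,Y_I]\to\overline R$. It is homogeneous for $\deg X_I=\deg Y_I=|I|/2$. The monomials outside $\ini(\mathfrak a)$ form a basis of $\overline R$, and by a) they are standard. By b) they are therefore all the standard monomials. So $\ini(\mathfrak a)$ is generated by the squarefree monomials \eqref{bad}, and the quotient by it is reduced. This quotient is Cohen-Macaulay by (F1), since $k[\Pi]$ is a polynomial ring over it in the variables of the least and the greatest element. By (F2), $\overline R$ is reduced and Cohen-Macaulay.

The ring $R[1/\pi]=F[T][1/\det T]$ is regular and $\pi$ is a nonzerodivisor, so $R$ is Cohen-Macaulay. At a height one prime containing $\pi$, the maximal ideal of the local ring is generated by $\pi$, because $\overline R$ is reduced. So $R$ is normal by Serre's criterion.
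\end{proof}

\subsection{Pfaffian calculations}
We work in the exterior algebra on generators $\epsilon_1,\dots,\epsilon_N$, at first over $\ZZ[T]$, where $T=(t_{ij})$. We write its elements as $\theta=\sum_{S\subset[N]}\theta_S\epsilon_S$. Let $\partial_i$ be the antiderivation with $\partial_i\epsilon_j=\delta_{ij}$, and let $\partial_A$ be the product of the $\partial_i$, $i\in A$, in increasing order. Put
\[
v_i=\sum_jt_{ij}\epsilon_j,\qquad \xi_d=\sum_{|I|=d}x_I\epsilon_I\quad(d\geq0\text{ even}).
\]
By the definition of the Pfaffian, $\xi_{2j}=\xi_2^j/j!$. Hence $\xi_d\xi_{e}\in\ZZ\,\xi_{d+e}$ and $\partial_i\xi_{d+2}=v_i\xi_d$. For any $d\geq 0$, let $\calT_d$ be the submodule spanned by the products $v_{i_1}\cdots v_{i_q}\xi_{d-q}$ with $d-q\geq0$ even. By these formulas, $\calT=\bigoplus_d\calT_d$ is a subalgebra stable under all $\partial_i$. In particular it contains the elements
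\begin{equation}\label{contr}
\partial_A\xi_d=\sum_{S\cap A=\emptyset,\ |S|=d-|A|}\pm\,x_{A\sqcup S}\,\epsilon_S.
\end{equation}

The first lemma is part of the standard monomial theory of \cite{DP}. We include a proof.

\begin{Lemma}\label{one}
a) If $I,J\in\calP$ are incomparable and $\rho(I)\geq\rho(J)$, then $x_Ix_J$ lies in the ideal of $\ZZ[T]$ generated by the $x_H$ with $\rho(H)>\rho(I)$.

b) The products $x_{I_1}\cdots x_{I_a}$ with $a\geq 0$ and $\emptyset<I_1\leq\dots\leq I_a$ are linearly independent in $F[T]$.
\end{Lemma}

\begin{proof}
a) The coefficients of $v_{i_1}\cdots v_{i_q}\xi_{d-q}$ lie in the ideal $(x_H:|H|\geq d)$. This is clear for $q=0$. It follows in general by induction on $q$, since the product differs from $\pm\partial_{i_q}(v_{i_1}\cdots v_{i_{q-1}}\xi_{d-q+2})$ by a combination of products of degree $d$ with $q-2$ factors $v_i$.

Choose $j$ with $|J\cap[j]|>|I\cap[j]|$, and put
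\[
A=I\cap[j],\qquad B=J\setminus[j],\qquad Z=(J\cap[j])\sqcup(I\setminus[j]).
\]
Then $|Z|>|I|$. Taking the coefficient of $\epsilon_Z$ in $(\partial_A\xi_{|I|})(\partial_B\xi_{|J|})\in\calT_{|Z|}$, we get
\[
\sum_S\pm\,x_{A\sqcup S}\,x_{B\sqcup(Z\setminus S)}\in(x_H:|H|>|I|).
\]
Here $S$ runs over the subsets of $Z$ of size $|I\setminus[j]|$ for which both unions are disjoint. The term $S=I\setminus[j]$ is $\pm x_Ix_J$. This set consists of the largest elements of $Z$, so every other $S$ has $\rho(A\sqcup S)>\rho(I)$.

b) Specialize $T$ by setting $\xi_2=g_1g_2+\dots+g_{N-1}g_N$, where $g_q=\sum_ig_{qi}\epsilon_i$ has indeterminate coefficients. For $I=\{i_1<\dots<i_d\}$, the Pfaffian $x_I$ becomes the sum of the minors of $(g_{qi})$ whose column set is $I$ and whose row set is a union of pairs $\{2l-1,2l\}$. In the lexicographic order with $g_{11}>\dots>g_{1N}>g_{21}>\cdots$, its leading term is $g_{1,i_1}\cdots g_{d,i_d}$. So the degree of the leading term of $x_{I_1}\cdots x_{I_a}$ in the variables $g_{q1},\dots,g_{qj}$ is the number of $\nu$ with $|I_\nu\cap[j]|\geq q$. These numbers determine $a$ and the nondecreasing sequences $(|I_\nu\cap[j]|)_\nu$. Hence distinct chains give distinct leading terms.
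\end{proof}

Now extend scalars to $R'$. Define $v_i'$, $\xi_d'$ and $\calT'$ from $W=(w_{ij})$ in the same way. Put $\langle\theta,\theta'\rangle=\sum_S\theta_S\theta'_S$. For this pairing $\partial_i$ is adjoint to left multiplication by $\epsilon_i$, and
\begin{equation}\label{partial}
\langle\partial_D\theta,\partial_D\theta'\rangle=\sum_{S\supset D}\theta_S\theta'_S .
\end{equation}

\begin{Lemma}\label{mixed}
The following hold over $R'$.

a) $\langle\calT_d,\calT'_d\rangle=0$ for all $d>0$.

b) If $I\not\leq J^c$, then $x_Iy_J$ is a sum of terms $\pm x_{I'}y_{J'}$ of smaller weight.
\end{Lemma}

\begin{proof}
a) The adjoint of left multiplication by $v_i$ is the antiderivation $\sum_jt_{ij}\partial_j$. It sends $v'_l$ to $\sum_jt_{ij}w_{lj}$ and $\xi'_{e+2}$ to $(\sum_jt_{ij}v'_j)\xi'_e$. Both vanish, since $TW=(WT)^\top=0$. So every multiple of $v_i$ is orthogonal to $\calT'$. Likewise every multiple of $v_i'$ is orthogonal to $\calT$. It remains to show that $\langle\xi_d,\xi'_d\rangle=0$ for even $d>0$. For $0<e<d$, formula \eqref{partial} and induction on $d$ give
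\[
\binom de\langle\xi_d,\xi_d'\rangle=\sum_{|D|=e}\langle\partial_D\xi_d,\partial_D\xi'_d\rangle=0 .
\]
Since $\sum_{0<e<d}(-1)^e\binom de=-2$ is a unit, the claim follows.

b) Choose $j$ with $|I\cap[j]|+|J\cap[j]|>j$. Then $C=I\cap J\cap[j]$ has more elements than $D=[j]\setminus(I\cup J)$. Put
\[
\theta=\partial_{I\setminus C}\,\xi_{|I|}\in\calT_{|C|},\qquad\theta'=\partial_{J\setminus C}\,\xi'_{|J|}\in\calT'_{|C|}.
\]
By inclusion-exclusion, \eqref{partial} and a),
\[
\sum_{S\cap D=\emptyset}\theta_S\theta_S'=\sum_{D'\subset D}(-1)^{|D'|}\langle\partial_{D'}\theta,\partial_{D'}\theta'\rangle=0.
\]
By \eqref{contr}, the left side is the sum of the terms $\pm x_{(I\setminus C)\sqcup S}\,y_{(J\setminus C)\sqcup S}$, where $|S|=|C|$ and $S$ avoids $D$, $I\setminus C$ and $J\setminus C$. In particular $S\cap[j]\subset C$. The term $S=C$ is $\pm x_Iy_J$. Any other $S$ arises from $C$ by replacing some elements by elements larger than $j$, so $\rho(S)<\rho(C)$.
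\end{proof}

\subsection{The standard basis}

\begin{proof}[Proof of Proposition \ref{basis}]
a) It is enough to treat the monomials \eqref{bad}. Lemma \ref{mixed} b) handles $X_IY_J$. Next, give $t_{ij}=x_{\{i,j\}}$, $i<j$, the weight $\rho(\{i,j\})$. Then each $x_H$ is homogeneous of weight $\rho(H)$. So Lemma \ref{one} a) writes $x_Ix_J$ as a combination of monomials of the same weight, each containing a variable heavier than $X_I$ and $X_J$. These are smaller than $X_IX_J$. The same argument applies to $Y_IY_J$.

b) By a) and induction on the monomial order, the standard monomials span $R'$. So a form of degree $d$ in $O_F[T,W]$, for the usual grading, is a combination of standard monomials plus $\sum f_{ij}(WT)_{ij}$, with forms $f_{ij}$ of degree $d-2$. In $R$ the last sum equals $2\pi\sum f_{ii}$. By induction on $d$, the standard monomials span $R$.

For independence, map $R$ to the field $F(T)$ by $W\mapsto2\pi T^{-1}$, and put $\Delta=x_{[N]}$. Taking square roots in Jacobi's formula for the principal minors of $T^{-1}$ gives
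\[
y_{H^c}\longmapsto\pm(2\pi)^{|H^c|/2}\,x_H/\Delta .
\]
A standard monomial has the form
\[
X_{H_1}\cdots X_{H_a}\,Y_{H_{a+1}^c}\cdots Y_{H_{a+b}^c},\qquad H_1\leq\dots\leq H_{a+b},
\]
with $H_\nu\neq\emptyset$ for $\nu\leq a$ and $H_\nu\neq[N]$ for $\nu>a$. Up to a nonzero scalar, its image is $x_{H_1}\cdots x_{H_{a+b}}\Delta^{-b}$. Write this as $x_\Gamma\Delta^e$ with $e\in\ZZ$, where $\Gamma$ is the chain obtained by deleting the terms $\emptyset$ and $[N]$, and $x_\Gamma$ is the product along $\Gamma$. The elements $x_\Gamma\Delta^e$ for distinct pairs $(\Gamma,e)$ are linearly independent: multiply by a large power of $\Delta$ and apply Lemma \ref{one} b).

It remains to see that $(\Gamma,e)$ determines the standard monomial. If $b=0$, then $e\geq0$, and the chain $(H_\nu)$ is $\Gamma$ followed by $e$ copies of $[N]$. If $b>0$, then no $H_\nu$ equals $[N]$, so $e=-b<0$. In this case $\emptyset$ can occur only when $a=0$. So $(H_\nu)$ equals $\Gamma$ if $\Gamma$ has at least $b$ terms, and otherwise it is $\Gamma$ filled up to $b$ terms with copies of $\emptyset$. In both cases we recover $b$ and $(H_\nu)$.
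\end{proof}

This completes the proofs of Theorems \ref{local} and \ref{main}.

\end{document}
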